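\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ft}{\mathfrak t}
\newcommand{\der}{\partial}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Frobenius operator on solutions to KZ equations]
{On the Frobenius operator on $p$-adic solutions to KZ equations}
\author{Claude}
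\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the KZ equations attached to hyperelliptic curves of genus $g$, and their solutions in power series with $p$-adic integer coefficients. Varchenko and Vologodsky proved that at an ordinary point these solutions vanish on the unit root subcrystal and form a free module of rank $g$. We give a short proof. The Frobenius operator acts on the module of solutions. It is injective modulo $p$, hence bijective, and the theorem follows. Canonical coordinates, the Cartier operator, and $p$-curvature are not needed.

The same argument shows that at an arbitrary point the rank of the module of solutions is the $p$-rank of the curve. We also recover the expression of the solutions modulo $p^s$ through the $p^s$-hypergeometric solutions.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Over the complex numbers, the Knizhnik--Zamolodchikov (KZ) equations \cite{KZ} are solved by hypergeometric integrals, see \cite{SV1}. In \cite{SV2,V}, the integrand was replaced with a polynomial and the integral with a coefficient of that polynomial. This gives the $p^s$-hypergeometric solutions, which satisfy the equations modulo $p^s$.

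\smallskip

In \cite{VZ}, the case of hyperelliptic curves of genus $g$ was treated, and the span of these solutions was shown to converge, as $s\to\infty$, to an invariant subbundle of rank $g$. In \cite{VV1}, all solutions in characteristic $p$ were found.

\smallskip

In \cite{VV2}, Varchenko and Vologodsky identified the invariant subbundle with the annihilator of the unit root subcrystal. They then proved that every integral local solution lies in this subbundle, and that such solutions form a free module of rank $g$. Their proof, the only earlier one known to us, has three steps. The connection is written in the canonical coordinates of \cite{DI}. Iterations of the Cartier operator turn a solution outside the subbundle into a similar solution in characteristic $p$. The latter is excluded by the classification in \cite{VV1}, obtained from Katz's formula for the $p$-curvature \cite{K2}.

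\smallskip

In this paper we replace the three steps with one observation. Let $\psi$ be the Frobenius operator on the module of integral solutions. If $\psi(I)$ is divisible by $p$, then so are the values of $I$ on the holomorphic forms. Differentiating, we see that $I$ itself is divisible by $p$. Hence $\psi$ is bijective on solutions, which says that all solutions are of unit root type.

The argument is in Section \ref{sec 3}. From Section \ref{sec 2} it needs only Lemma \ref{lem coh}(i). Throughout, we rely on the standard facts listed in Section \ref{sec F} and on no result of \cite{V,VZ,VV1,VV2}.

\subsection{KZ equations}

Fix an odd prime $p$ and an integer $g\geq1$. Put $n=2g+1$, $z=(z_1,\dots,z_n)$, and $\der_i=\der/\der z_i$. Written in coordinates, the KZ equations of \cite{VV2} for a vector $(I_1,\dots,I_n)$ are
\begin{equation}\label{KZ}
2\,\der_iI_j=\frac{I_i-I_j}{z_i-z_j}\quad(i\ne j),\qquad I_1+\dots+I_n=0.
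\end{equation}
Let $\cO(\fS)$ be the $p$-adic completion of $\Z_p[z,(z_i-z_j)^{-1},\,i\neq j]$ and $\fS$ its formal spectrum. Equations \eqref{KZ} define the KZ connection on the bundle $\cV$ over $\fS$ of $n$-vectors whose coordinates add up to zero.

\subsection{Gauss--Manin connection}

Let $X/\fS$ be the smooth projective curve with affine equation
\[
y^2=P(x),\qquad P(x)=(x-z_1)\cdots(x-z_n).
\]
Let $\cE=H^1_{dR}(X/\fS)$, and let $\nabla_i$ be the Gauss--Manin derivative along $\der_i$, on $\cE$ and on the dual bundle $\cE^*$. Put
\[
\eta_j=\frac{x^{j-1}dx}{y}\quad(1\le j\le g),\qquad
\om_i=\frac{dx}{(x-z_i)\,y}\quad(1\le i\le n).
\]
We use the same letters for the cohomology classes. The $\eta_j$ form a basis of the Hodge subbundle $\Fil\subset\cE$ of holomorphic forms. The classes $\om_i$ lie in $\cE$ because
\begin{equation}\label{om}
\om_i=2\,\nabla_i\,\eta_1 .
\end{equation}
The map
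\[
\iota:\cE^*\to\cV,\qquad I\mapsto\big(I(\om_1),\dots,I(\om_n)\big),
\]
respects the connections and is an isomorphism for $p\ge n$, see Lemma \ref{lem coh}. This is the identification $\cV=\cE^*$ made in \cite{VV2}. It can fail for $p<n$, so we state the theorems for $\cE^*$, where they hold for all odd $p$.

\subsection{Solutions modulo $p^s$}

For $s\geq1$ put $\Phi_s=P^{(p^s-1)/2}$, and write $[x^k]$ for the coefficient of $x^k$. For $1\le\ell,j\le g$ and $1\le i\le n$ define
\[
Q^{s,\ell}_i=[x^{\ell p^s-1}]\,\frac{\Phi_s}{x-z_i}\,,\qquad
(A_s)_{\ell j}=[x^{\ell p^s-j}]\,\Phi_s .
\]
The vectors $Q^{s,\ell}=(Q^{s,\ell}_1,\dots,Q^{s,\ell}_n)$ are the \emph{$p^s$-hypergeometric solutions}. Modulo $p$, the matrix $A_1$ is the Hasse--Witt matrix of $X$. The \emph{ordinary locus} $\fD\subset\fS$ is obtained by inverting $\det A_1$.

\subsection{$F$-crystal}\label{sec F}

Let $\K$ be a field of characteristic $p$ and $W=W(\K)$ its ring of Witt vectors. For $a\in\fS(W)$ put $t_i=z_i-a_i$ and $R=W[[t_1,\dots,t_n]]$. We work over one of two rings $B$ with a lift $F$ of Frobenius:
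\begin{itemize}
\item $B=\cO(\fD)$, with $F(z_i)=z_i^p$;
\item $B=R$, with $F(t_i)=t_i^p$ and the Witt vector Frobenius on $W$.
\end{itemize}
We keep the notation $\cE,\Fil,\cV$ for the corresponding $B$-modules.

Let $\phi:\cE\to\cE$ be the crystalline Frobenius, regarded as an $F$-semilinear map. The Poincar\'e pairing identifies $\cE$ with $\cE^*$ and carries $\phi$ to an $F$-semilinear map $\psi:\cE^*\to\cE^*$. The following properties are standard, see \cite{BO,K1}.

\begin{enumerate}
\item[(F1)] The maps $\phi$ and $\psi$ are horizontal. Over $R$ this means that
$\nabla_i\psi(I)=p\,t_i^{p-1}\psi(\nabla_iI)$.
\item[(F2)] For $I\in\cE^*$ and $v\in\cE$, we have $(\psi I)(\phi v)=p\,F(I(v))$.
\item[(F3)] We have $\phi(\Fil)\subset p\,\cE$. (Modulo $p$, the Frobenius kills $1$-forms.)
\item[(F4)] Let $Y$ be an affine open subset of $X\otimes B/p^s$, with a lift of Frobenius extending $F$. Restriction from $\cE/p^s$ to $H^1_{dR}(Y)$ carries $\phi$ to the pull-back by this lift.
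\end{enumerate}

In the ordinary case, that is, if $B=\cO(\fD)$ or $a\in\fD(W)$, one has the \emph{unit root subcrystal} $\cU\subset\cE$, see \cite{DI,K1}. It is the horizontal direct summand of rank $g$ with two defining properties: $\phi(\cU)$ spans $\cU$, and on $\cE/\cU$ we have $\phi=p\,\phi_1$, where the image of $\phi_1$ spans $\cE/\cU$. Its annihilator $\cU'\subset\cE^*$ is a direct summand of rank $g$. By (F2), $\psi(\cU')$ spans $\cU'$. Thus for every $k$,
\begin{equation}\label{span}
\phi^k(\cU)\ \text{spans}\ \cU,\qquad \psi^k(\cU')\ \text{spans}\ \cU'.
\end{equation}

\subsection{$F$-crystal and $p^s$-hypergeometric sections}

\begin{thm}[{cf.\ \cite[Theorem 1.4]{VV2}}]\label{thm 1}
In the ordinary case, for every $s\geq1$ the $B/p^s$-module $\cU'/p^s$ has a flat basis $C^{s,1},\dots,C^{s,g}$ such that
\begin{equation}\label{values}
\iota(C^{s,\ell})=Q^{s,\ell},\qquad C^{s,\ell}(\eta_j)=(A_s)_{\ell j}.
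\end{equation}
In particular, if $p\geq n$ and $\cE^*$ is identified with $\cV$, the $p^s$-hypergeometric solutions form a flat basis of $\cU'/p^s$.
\end{thm}

Theorem \ref{thm 1} is proved in Section \ref{sec 2}. For the vanishing on $\cU$ we follow the idea of \cite{VV2}, which is to restrict to an affine curve; compare also \cite{K3}. Linear independence comes from the factorization of $A_s$ modulo $p$, an identity found in \cite{Vl,VZ}.

\subsection{Local flat sections}

Now let $B=R$, and put
\[
M=\{I\in\cE^*\mid \nabla_iI=0,\ i=1,\dots,n\}.
\]
For $p\geq n$, the map $\iota$ identifies $M$ with the $W$-module of solutions to \eqref{KZ} in $R^n$. At an ordinary point this remains true for $p<n$, see Section \ref{sec 4}. The following is the main theorem.

\begin{thm}[{cf.\ \cite[Theorem 1.7]{VV2}}]\label{thm 2}
Let $\K$ be any field of characteristic $p$, and let $a\in\fD(W)$.
\begin{enumerate}
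\item[\textup{(i)}] Every $I\in M$ vanishes on $\cU$.
\item[\textup{(ii)}] The $W$-module $M$ is free of rank $g$, and each basis of $M$ is an $R$-basis of $\cU'$.
\end{enumerate}
\end{thm}

Theorem \ref{thm 2} is proved in Section \ref{sec 3}.

\begin{cor}\label{cor}
Let $I^1,\dots,I^g$ be a basis of $M$. There is a unique matrix $b\in\mathrm{GL}_g(R/p^s)$ such that $I^i\equiv\sum_\ell b_{i\ell}\,C^{s,\ell}\pmod{p^s}$. Moreover,
\[
\iota(I^i)\equiv\sum_{\ell=1}^g b_{i\ell}\,Q^{s,\ell},\qquad db\equiv0,\qquad
b\,A_s\equiv\big(I^i(\eta_j)\big)_{i,j}\pmod{p^s}.
\]
\end{cor}

\begin{proof}
The $I^i$ and the $C^{s,\ell}$ are two flat bases of $\cU'/p^s$, and \eqref{values} applies.
\end{proof}

Our proof of Theorem \ref{thm 2} also covers the points that are not ordinary.

\begin{thm}\label{thm 3}
Let $\K$ be perfect, and let $a\in\fS(W)$ be arbitrary. Then $M$ is a free $W$-module whose rank is the $p$-rank of the curve $X(a)\otimes_W\K$.
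\end{thm}

\begin{rem}
The idea of letting Frobenius act on local solutions goes back to Dwork \cite{Dw}, and Lemma \ref{lem Dw} below is a form of his well-known trick. In one variable, growth of solutions is compared with Frobenius slopes in \cite{CT,O}, under a hypothesis called purity of the bounded quotient. Theorem \ref{thm 3} is a statement of that type for bounded solutions, but we do not use that theory. Our geometric input, Lemma \ref{lem coh}(i), is the nondegeneracy of the Kodaira--Spencer map. It is also the input of the $p$-curvature argument in \cite{VV1} and \cite[Remark 3.3]{VV2}. The new step is Lemma \ref{lem key}, which applies it directly to integral solutions.
\end{rem}

\section{Proof of Theorem \ref{thm 1}}\label{sec 2}

\subsection{The classes $\eta_j$ and $\om_i$}

\begin{lem}\label{lem coh}
Over $\fS$ the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] The classes $\eta_1,\dots,\eta_g,\om_1,\dots,\om_g$ form a basis of $\cE$.
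\item[\textup{(ii)}] The map $\iota$ respects the connections. It becomes an isomorphism after $1\cdot3\cdots(2g-1)$ is inverted.
\end{enumerate}
\end{lem}

\begin{proof}
Identities between classes can be checked in characteristic zero, using forms of the second kind modulo exact forms.

(i) The only pole of $\om_i$ is the point $(z_i,0)$. There $y$ is a local parameter, and
\[
\om_i=\big(2y^{-2}+O(1)\big)\,dy,\qquad \eta_j=\big(2z_i^{j-1}/P'(z_i)+O(y^2)\big)\,dy .
\]
By the residue formula, the Poincar\'e pairing of $\om_i$ with $\eta_j$ is $4z_i^{j-1}/P'(z_i)$, up to an overall sign. For $i,j\le g$ this is a Vandermonde matrix with rows multiplied by units, so it is invertible over $\fS$. Since the pairing identifies $\cE/\Fil$ with $\Fil^*$, part (i) follows.

(ii) Expanding the exact forms $d(x^k/y)$, $0\le k\le g$, we get $\sum_i\om_i=0$ and
\[
\sum_{i=1}^n z_i^k\,\om_i+(n-2k)\,\eta_k+\sum_{j=1}^{k-1}\Big(\sum_{i=1}^n z_i^{k-j}\Big)\eta_j=0,
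\qquad 1\le k\le g.
\]
Once the numbers $n-2k$ are inverted, these relations and part (i) show that $\om_1,\dots,\om_{2g}$ generate $\cE$, and therefore form a basis. Finally, partial fractions give $2\nabla_i\om_j=(\om_i-\om_j)/(z_i-z_j)$ for $i\neq j$, in agreement with \eqref{KZ}.
\end{proof}

\subsection{The functionals $C^{s,\ell}$}

Put $q=p^s$ and $B_s=B/q$. Let $Y\subset X\otimes B_s$ be the affine curve with
\[
\cO(Y)=B_s[x,P^{-1}]\oplus y\,B_s[x,P^{-1}].
\]
For $h\in\cO(Y)$, write $y^qh=h_0+yh_1$ according to this decomposition. Expand $h_0$ in $B_s((x^{-1}))$ and define
\[
C^{s,\ell}(h\,dx)=[x^{\ell q-1}]\,h_0 .
\]
The derivations $\der/\der x$ and $\der_i$ preserve the decomposition and kill $y^q$. The coefficient of $x^{\ell q-1}$ in an $x$-derivative is a multiple of $q$. Hence $C^{s,\ell}$ vanishes on exact forms and commutes with every $\der_i$. Composing it with restriction to $Y$, we obtain a flat functional $C^{s,\ell}:\cE/q\to B_s$. It satisfies \eqref{values} because $y^{q-1}=\Phi_s$.

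\subsection{Proof of Theorem \ref{thm 1}}

The curve $Y$ is \'etale over the $x$-line, so it has a lift of Frobenius that extends $F$ and sends $x$ to $x^p$. The $s$-th iterate of this lift sends $dx$ to $d(x^q)=0$. By (F4), $C^{s,\ell}$ vanishes on $\phi^s(\cE)$. By \eqref{span}, $C^{s,\ell}\in\cU'/q$.

Next, $\Phi_{s+1}(x,z)\equiv\Phi_s(x^p,z^p)\,\Phi_1(x,z)\pmod p$. For $1\le j\le g$, the monomial $x^{mp-j}$ can occur in $\Phi_1$ only if $1\le m\le g$, since $\deg_x\Phi_1=n(p-1)/2$. Comparing coefficients gives
\[
A_{s+1}(z)\equiv A_s(z^p)\,A_1(z)\pmod p .
\]
Thus $A_s$ is invertible over $B$. The map
\[
\cU'/q\to B_s^{\,g},\qquad I\mapsto\big(I(\eta_1),\dots,I(\eta_g)\big),
\]
sends the $C^{s,\ell}$ to the rows of $A_s$. It is therefore a surjection between projective modules of rank $g$, hence an isomorphism, and the $C^{s,\ell}$ form a basis. \qed

\section{Proof of Theorems \ref{thm 2} and \ref{thm 3}}\label{sec 3}

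In this section $B=R$, and $a\in\fS(W)$ is arbitrary until Section \ref{sec pr2}. Let $\ft=(t_1,\dots,t_n)$ and $H=\cE^*/\ft\cE^*$. Let $\ev:\cE^*\to H$ be evaluation at $t=0$. By (F1), $\psi$ preserves $M$. It also acts on $H$, since $F(\ft)\subset\ft$.

\subsection{Frobenius operator on flat sections}

We begin with the usual uniqueness of power series solutions.

\begin{lem}\label{lem uniq}
Let $N\geq1$ and $I\in\cE^*$. If $\ev I=0$ and $\nabla_iI\in\ft^{N-1}\cE^*$ for all $i$, then $I\in\ft^N\cE^*$. In particular, $\ev$ is injective on $M$.
\end{lem}

\begin{proof}
Write $I$ in a basis, and suppose that its lowest nonzero homogeneous part has degree $d$ with $1\le d<N$. Then all partial derivatives of that part vanish. This is impossible, because $W$ has no $\Z$-torsion.
\end{proof}

\begin{lem}\label{lem key}
If $\K$ is perfect, then $\psi(M)=M$.
\end{lem}

\begin{proof}
Here $W$ is a discrete valuation ring with uniformizer $p$, and $F$ is bijective on $W$. By Lemma \ref{lem uniq}, $M$ is free of finite rank. We claim that $\psi$ is injective on $M/pM$.

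Let $I\in M$ and $\psi I\in pM$. For $v\in\Fil$, write $\phi v=pw$ using (F3). By (F2),
\[
F(I(v))=(\psi I)(w)\in pR .
\]
Since $R/p=\K[[t]]$ is reduced, $I(v)\in pR$. Thus $I(\eta_j)\in pR$ for all $j$. Since $I$ is flat, \eqref{om} gives
\[
I(\om_i)=2\,\der_i\big(I(\eta_1)\big)\in pR .
\]
By Lemma \ref{lem coh}(i), $I$ is divisible by $p$ in $\cE^*$. The quotient $I/p$ is flat, so $I\in pM$, as claimed.

An injective Frobenius-semilinear endomorphism of a finite-dimensional vector space over a perfect field is surjective. Hence $M=\psi(M)+pM$, and $M=\psi(M)$ by Nakayama's lemma.
\end{proof}

\begin{lem}\label{lem Dw}
If $h\in H$ lies in the $W$-span of $\psi^k(H)$ for every $k$, then $h\in\ev(M)$.
\end{lem}

\begin{proof}
Choose $J_k$ in the $W$-span of $\psi^k(\cE^*)$ with $\ev J_k=h$. Iterating (F1) gives $\nabla_i\psi^k=p^kt_i^{p^k-1}\psi^k\nabla_i$, so $\nabla_iJ_k\in\ft^{p^k-1}\cE^*$. By Lemma \ref{lem uniq}, $J_{k+1}-J_k\in\ft^{p^k}\cE^*$. Hence the $J_k$ converge $\ft$-adically to a flat section with value $h$.
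\end{proof}

\subsection{Proof of Theorem \ref{thm 2}}\label{sec pr2}

(i) Replacing $\K$ with its algebraic closure embeds $R$ in a larger ring, compatibly with $\nabla$, $\phi$, and $\cU$. So we may assume that $\K$ is perfect. Let $I\in M$ and $k\geq1$. By Lemma \ref{lem key}, $I=\psi^kJ$ for some $J\in M$. By (F2),
\[
I(\phi^kv)=p^kF^k(J(v))\in p^kR\qquad\text{for all } v\in\cE .
\]
By \eqref{span}, $I(\cU)\subset p^kR$. As $k$ is arbitrary, $I(\cU)=0$.

\smallskip

(ii) Now $\K$ is again arbitrary. By part (i) and Lemma \ref{lem uniq}, $\ev$ embeds $M$ in $\ev(\cU')=\cU'/\ft\,\cU'$. By \eqref{span} and Lemma \ref{lem Dw}, this embedding is onto. The module $\ev(\cU')$ is a direct summand of $H$ of rank $g$, and it is free because $W$ is local. By Nakayama's lemma, a $W$-basis of $M$ is an $R$-basis of $\cU'$. \qed

\subsection{Proof of Theorem \ref{thm 3}}

Lemma \ref{lem key} gives $\ev(M)\subset\bigcap_k\psi^k(H)$, and Lemma \ref{lem Dw} gives the opposite inclusion. Hence $M\simeq\bigcap_k\psi^k(H)$ by Lemma \ref{lem uniq}. The pair $(H,\psi)$ is the first crystalline cohomology of $X(a)\otimes_W\K$ with its Frobenius. The intersection is its part of slope zero, whose rank is the $p$-rank of the curve. \qed

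\section{Small primes}\label{sec 4}

This section is needed only for $p<n$, where $\iota$ need not be an isomorphism. For example, if $p=3$ and $g=2$, then $\fD$ is nonempty and $C^{1,2}\neq0$, while $Q^{1,2}=0$ for degree reasons. So the last sentence of Theorem \ref{thm 1} does require a restriction on $p$. Theorem \ref{thm 2}, however, describes the solutions to the KZ equations for every odd $p$.

\begin{prop}
Let $a\in\fD(W)$. Then $\iota$ maps $M$ bijectively onto the module of solutions to \eqref{KZ} in $R^n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem coh}(ii), $\iota$ is injective, and every solution equals $p^{-r}\iota(I)$ for some $I\in M$ and $r\geq0$. It suffices to show that if $I\in M$ and $\iota(I)\equiv0\pmod p$, then $I\in pM$. Choose $q=p^s\geq n$, and put $m=(q-1)/2\geq g$.

First, $Q^{s,\ell}_n\not\equiv0\pmod p$. Indeed, take the coefficient of $(z_{2\ell+1}\cdots z_{2g})^m$ in $\Phi_s/(x-z_n)$, then set $z_1=z_2=1$ and the remaining $z_i$ equal to zero. The result is
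\[
x^{(2\ell-1)m-1}(x-1)^{q-1}\equiv x^{(2\ell-1)m-1}(1+x+\dots+x^{q-1})\pmod p .
\]
It contains $x^{\ell q-1}$, since $\ell q-(2\ell-1)m=\ell+m\le q-1$. The polynomials $Q^{s,1}_n,\dots,Q^{s,g}_n$ are homogeneous in $z$ of distinct degrees. They are therefore linearly independent over $\F_p$, and hence over $W/p$. Their degree in each $t_i$ is less than $q$, so they are linearly independent over $(W/p)[[t_1^q,\dots,t_n^q]]$ as well.

By Corollary \ref{cor}, $I\equiv\sum_\ell b_\ell\,C^{s,\ell}$ with $db_\ell\equiv0\pmod q$. The last congruence implies that, modulo $p$, each $b_\ell$ is a series in $t_1^q,\dots,t_n^q$. If $\iota(I)\equiv0\pmod p$, then $\sum_\ell b_\ell\,Q^{s,\ell}_n\equiv0\pmod p$. Hence every $b_\ell$ vanishes modulo $p$, and $I\in pM$.
\end{proof}

\end{document}
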